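\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Mt}{\widetilde{M}}

\begin{document}

\title[Coloured 3D Young diagrams]{An elementary derivation of the generating functions for coloured 3D Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Young's product formula for $\bbZ_2\times\bbZ_2$--coloured 3D Young diagrams, which is, up to signs, the Donaldson--Thomas partition function of $[\bbC^3/\bbZ_2\times\bbZ_2]$. It needs neither vertex operators nor pyramid partitions. Summing a geometric series in every second column of a diagram gives a recursion. This recursion and the symmetry between the three axes reduce the formula to MacMahon's uncoloured one. The easier $\bbZ_n$--coloured formula, which contains MacMahon's, is also proved.
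\end{abstract}

\maketitle

\section{Introduction}

A \emph{3D Young diagram}, or plane partition, is a finite set $\pi\subset(\bbZ_{\geq0})^3$ which is closed downwards in the coordinatewise order. Its elements are called \emph{boxes}. MacMahon~\cite{MacMahon} showed that
\begin{equation}
\label{eqn:macmahon}
\sum_\pi z^{|\pi|}=\prod_{n\geq1}(1-z^n)^{-n}.
\end{equation}
This paper concerns two refinements of (\ref{eqn:macmahon}) from Young's paper~\cite{Young}, whose notation we keep.

\begin{definition}
Put
\[
M(x,q)=\prod_{n\geq1}(1-xq^n)^{-n},\qquad \Mt(x,q)=M(x,q)\,M(x^{-1},q).
\]
\end{definition}

\begin{definition}
Suppose that each point of $(\bbZ_{\geq0})^3$ has been given a colour in a finite Abelian group $G$. Writing $|\pi|_g$ for the number of boxes of $\pi$ with colour $g$, put
\[
Z_G=\sum_\pi\prod_{g\in G}q_g^{|\pi|_g},\qquad q=\prod_{g\in G}q_g.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{Young}}]
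\label{thm:zn}
Give $(i,j,k)$ the colour $i-j\in\bbZ_n$. Then
\[
Z_{\bbZ_n}=M(1,q)^n\prod_{0<a\leq b<n}\Mt(q_aq_{a+1}\cdots q_b,q).
\]
\end{theorem}

Theorem~\ref{thm:zn} is a specialization of a formula of Gansner~\cite{Gansner}. The proof we give is essentially Pak's~\cite{Pak}; see also Godar and Young~\cite{GY}. It is included so that the paper is self-contained. Our real subject is the main theorem of~\cite{Young}, which was conjectured by Bryan and by Kenyon.

\begin{theorem}[{\cite[Theorem 1.5]{Young}}]
\label{thm:main}
Give $(i,j,k)$ the colour $ia+jb+kc$ in $\bbZ_2\times\bbZ_2=\{0,a,b,c\}$. Then
\[
Z_{\bbZ_2\times\bbZ_2}=
\frac{M(1,q)^4\,\Mt(q_aq_b,q)\,\Mt(q_aq_c,q)\,\Mt(q_bq_c,q)}
{\Mt(-q_a,q)\,\Mt(-q_b,q)\,\Mt(-q_c,q)\,\Mt(-q_aq_bq_c,q)}.
\]
\end{theorem}

Bryan shows in the appendix to~\cite{Young} that, after some variables change sign, these series are the Donaldson--Thomas partition functions of the orbifolds $[\bbC^3/G]$.

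Young's proof of Theorem~\ref{thm:main} passes through a second family of objects, the pyramid partitions. He slices them in one direction and counts them with vertex operators on the infinite wedge space. He then slices them in another direction and compares the result with $Z_{\bbZ_2\times\bbZ_2}$, using further operators built from border strips of even length. Lin~\cite{Lin} has recently extended this method to diagrams with one infinite leg of staircase shape. The other approaches known to us go through Donaldson--Thomas theory itself, by motivic methods~\cite{MR} or by the crepant resolution conjecture~\cite{BCR}, and require much more machinery.

The proof below uses geometric series and the fact that the maximum and minimum of two numbers are those same two numbers. From these we get a recursion (Proposition~\ref{prop:recursion}) which removes one antidiagonal of columns from a diagram. The recursion forces a term of least degree in the difference of the two sides of Theorem~\ref{thm:main} to be a power of $q$, and (\ref{eqn:macmahon}) rules such a term out. The argument occupies Sections~\ref{sec:staircase} and~\ref{sec:main}. From Section~\ref{sec:zn} it needs only~(\ref{eqn:macmahon}).

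Several ideas are borrowed. Toggles go back to Bender and Knuth~\cite{BK}, and we use them in the form found in~\cite{Pak,GY}. Our recursion has the same shape as the one which Young~\cite{Shuffle} obtained for pyramid partitions from the domino shuffle of~\cite{EKLP}. The series it relates are the ones evaluated in~\cite{Lin}, although we do not use that evaluation. Finally, fixing a product up to a function of $q$ by symmetry, and then specializing, is familiar from Macdonald's identities~\cite{Macdonald}. What appears to be new is that the recursion can be proved directly on four-coloured diagrams, whose weights toggles do not respect, and that it determines $Z_{\bbZ_2\times\bbZ_2}$ without any evaluation of its limit.

\section{Review: toggles}

A \emph{cell} is a point $(i,j)$ of $(\bbZ_{\geq0})^2$. The cells $(i+1,j)$ and $(i,j+1)$ are its \emph{successors}, and it is a \emph{predecessor} of each. Let $S$ be the complement of a finite 2D Young diagram in $(\bbZ_{\geq0})^2$. An \emph{array} on $S$ is a finitely supported function $S\to\bbZ_{\geq0}$ which weakly decreases from each cell to its successors. Recording column heights identifies 3D Young diagrams with arrays on $(\bbZ_{\geq0})^2$.

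Declare some cells of $S$, no two of them adjacent, to be \emph{free}. Call the others \emph{frozen}, and fix the entries of an array on them. For a free cell $s$, let
\begin{align*}
\ell_s&=\text{the largest entry on a successor of $s$},\\
r_s&=\text{the smallest entry on a predecessor of $s$ in $S$},
\end{align*}
with $r_s=\infty$ if there is no such predecessor. The free entries $h_s$ may then be chosen independently, subject to $\ell_s\leq h_s\leq r_s$. When $r_s$ is finite, the involution $h_s\mapsto\ell_s+r_s-h_s$ is called the \emph{toggle} at $s$.

\begin{lemma}
\label{lem:maxmin}
If $s=(i,j)$ and $s'=(i-1,j-1)$ are both free, then $\ell_{s'}$ and $r_s$ are the entries on the two predecessors of $s$, in some order.
\end{lemma}

\begin{proof}
The predecessors of $s$ are the successors of $s'$. So $\ell_{s'}$ is the larger of their entries and $r_s$ is the smaller.
\end{proof}

Some of our substitutions invert variables. They are applied only to formal sums of Laurent monomials with nonnegative coefficients. Such sums can always be multiplied, if $\infty$ is allowed as a coefficient, and monomial substitutions respect the product. A factor $1/(1-\mu)$ always stands for $1+\mu+\mu^2+\cdots$.

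\section{Counting with the $\bbZ_n$ colouring}
\label{sec:zn}

Take variables $p_d$ for $d\in\bbZ$, and put $z_d=p_{d+1}/p_d$. Let $T_d$ be the sum of the entries of an array on the diagonal $i-j=d$, and give the array the weight
\[
\prod_d z_d^{T_d}=\prod_d p_d^{T_{d-1}-T_d}.
\]
For the moment, consider only arrays which vanish outside the square $0\leq i,j<N$.

Let $s=(i,j)\in S$ lie in the square and have no predecessor in $S$. Make the cells of its diagonal $d=i-j$ free. Delete $s$, record $e=h_s-\ell_s$, and toggle the other free cells. (Those outside the square have upper bound $0$, so their entries remain $0$.) This is a bijection from arrays on $S$ to pairs consisting of an integer $e\geq0$ and an array on $S\setminus\{s\}$. By Lemma~\ref{lem:maxmin}, the new diagonal sum $T_d'$ satisfies
\[
T_d+T_d'=e+T_{d-1}+T_{d+1}.
\]
Hence the generating function for $S$ is $(1-p_{d+1}/p_d)^{-1}$ times the one for $S\setminus\{s\}$, with $p_d$ and $p_{d+1}$ exchanged in the latter.

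Start from $S=(\bbZ_{\geq0})^2$, and for $j=0,\dots,N-1$ in turn delete $(0,j),\dots,(N-1,j)$. The $j$th pass moves the variable $p_{-j}$ past $p_1,\dots,p_N$, so the cell $(i,j)$ contributes $(1-p_{i+1}/p_{-j})^{-1}$. At the end only the zero array is left. Letting $N\to\infty$ gives Gansner's formula
\[
\sum_\pi\prod_d z_d^{T_d}=\prod_{i,j\geq0}\frac1{1-z_{-j}z_{-j+1}\cdots z_i}.
\]

Now set $z_d=q_{d\bmod n}$, and let $y_k=q_1\cdots q_k$, with $y_0=1$. Write $i=\alpha n+k$ and $j=\beta n+(n-1-l)$ with $0\leq k,l<n$. Then $z_{-j}\cdots z_i=q^{\alpha+\beta+1}y_k/y_l$, and the product over $\alpha,\beta\geq0$ gives
\[
Z_{\bbZ_n}=\prod_{0\leq k,l<n}M(y_k/y_l,q).
\]
This is Theorem~\ref{thm:zn}. The case $n=1$ is (\ref{eqn:macmahon}). \qed

\section{A recursion for staircase diagrams}
\label{sec:staircase}

From now on $Z=Z_{\bbZ_2\times\bbZ_2}$. We make the change of variables
\[
q_0=xu,\qquad q_c=\frac xu,\qquad q_b=\frac{tv}{x},\qquad q_a=\frac{t}{xv},
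\]
which takes distinct monomials to distinct monomials. Note that $q=t^2$. Let $\bar h\in\{0,1\}$ denote the parity of an integer $h$.

\begin{definition}
For $m\geq-1$, let $S_m$ be the set of cells $(i,j)$ with $i+j\geq m$. Give an entry $h$ in the cell $(i,j)\in S_m$ the weight
\[
\begin{cases}
x^h\,u^{(-1)^i\bar h}&\text{if }i+j\equiv m\pmod2,\\
(t/x)^h\,v^{(-1)^i\bar h}&\text{otherwise}.
\end{cases}
\]
The weight of an array is the product of the weights of its entries. Let $F_m(x;u,v)$ be the total weight of all arrays on $S_m$; the variable $t$ is suppressed from the notation.
\end{definition}

If $i+j$ is even, the colours in the column over $(i,j)$ alternate between $0$ and $c$, beginning with $0$ exactly when $i$ is even. If $i+j$ is odd, they alternate between $b$ and $a$, beginning with $b$ exactly when $i$ is even. Therefore
\[
Z=F_0(x;u,v).
\]

\begin{proposition}
\label{prop:recursion}
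For every $m\geq-1$,
\[
F_m(x;u,v)=C_m(x;u)\,F_{m+1}(xt;v,u),
\]
where
\[
C_m(x;u)=\prod_{i=0}^m\frac{1+xu^{(-1)^i}}{1-x^2},\qquad C_{-1}=1.
\]
\end{proposition}

A toggle may change the parity of an entry, so we first compute its effect on a single column. In the ring $\bbZ[u^{\pm1}](\!(x)\!)$, put
\[
\varphi_i(h)=x^h\left(\frac{1+xu}{x+u}\right)^{(-1)^i\bar h}.
\]
The fraction will cancel in the end, because
\begin{equation}
\label{eqn:cancel}
\varphi_i(h)\,\varphi_{i+1}(h)=x^{2h}.
\end{equation}

\begin{lemma}
\label{lem:column}
Let $w=u^{(-1)^i}$. For integers $0\leq\ell\leq r$,
\begin{align*}
\sum_{h=\ell}^r x^hw^{\bar h}&=\varphi_{i+1}(\ell)\,\varphi_i(r)\sum_{h=\ell}^r x^{-h}w^{\bar h},\\
\sum_{h=\ell}^\infty x^hw^{\bar h}&=\varphi_{i+1}(\ell)\,\frac{1+xw}{1-x^2}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\rho=(1+xw)/(x+w)$. Inverting $w$ inverts $\rho$, so $\varphi_i(r)=x^r\rho^{\bar r}$ and $\varphi_{i+1}(\ell)=x^\ell\rho^{-\bar\ell}$. After the toggle $h\mapsto\ell+r-h$ on its right side, the first identity reads
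\[
\sum_{h=\ell}^r x^hw^{\bar h}=\rho^{\bar r-\bar\ell}\sum_{h=\ell}^r x^hw^{\overline{\ell+r-h}}.
\]
If $\bar\ell=\bar r$, the two sums agree term by term. If $\ell$ is even and $r$ is odd, they are $(1+xw)g$ and $(x+w)g$ respectively, where $g=x^\ell+x^{\ell+2}+\dots+x^{r-1}$. If $\ell$ is odd and $r$ is even, they are $(x+w)g$ and $(1+xw)g$. The identity holds in each case.

The infinite sum is $x^\ell(1+xw)/(1-x^2)$ for even $\ell$, and $x^\ell(x+w)/(1-x^2)$ for odd $\ell$. This is the second identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
Make the cells of $S_m$ with $i+j\equiv m\pmod 2$ free, and freeze the rest. The $m+1$ free cells with $i+j=m$ have $r_s=\infty$. Call the other free cells \emph{inner}, so that $S_{m+1}$ consists of the frozen cells and the inner cells.

Let $f$ be a finitely supported function from the frozen cells to $\bbZ_{\geq0}$. The bounds $\ell_s$ and $r_s$ at an inner cell are finite, and are the same for $S_m$ as for $S_{m+1}$. On either set, $f$ extends to an array if and only if $\ell_s\leq r_s$ for all inner $s$. Fix such an $f$. It is enough to show that it contributes equally to both sides of the recursion.

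An entry $h$ in a free cell $(i,j)$ has weight $x^hu^{(-1)^i\bar h}$ in $F_m(x;u,v)$. If the cell is inner, the entry has weight $x^{-h}u^{(-1)^i\bar h}$ in $F_{m+1}(xt;v,u)$. Apply Lemma~\ref{lem:column} at every free cell. It shows that the sum over the free entries in $F_m(x;u,v)$ is $C_m(x;u)\,\Phi$ times the corresponding sum in $F_{m+1}(xt;v,u)$, where
\[
\Phi=\prod_{s=(i,j)\text{ free}}\varphi_{i+1}(\ell_s)\prod_{s=(i,j)\text{ inner}}\varphi_i(r_s).
\]
All but finitely many factors here equal $1$.

We regroup $\Phi$. The map $s=(i,j)\mapsto s'=(i-1,j-1)$ is a bijection from the inner cells with $i,j\geq1$ to the free cells. For such an $s$, Lemma~\ref{lem:maxmin} gives
\[
\varphi_i(\ell_{s'})\,\varphi_i(r_s)=\varphi_i(f(i-1,j))\,\varphi_i(f(i,j-1)).
\]
An inner cell with $i=0$ or $j=0$ has a single predecessor $p$, and $r_s=f(p)$. Thus
\[
\Phi=\prod_{s=(i,j)\text{ inner}}\ \prod_{p\text{ a predecessor of }s}\varphi_i(f(p)).
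\]
Each frozen cell $p=(i,j)$ is a predecessor of exactly two inner cells, $(i,j+1)$ and $(i+1,j)$. By (\ref{eqn:cancel}),
\[
\Phi=\prod_{p=(i,j)\text{ frozen}}\varphi_i(f(p))\,\varphi_{i+1}(f(p))=\prod_{p\text{ frozen}}x^{2f(p)}.
\]
So $\Phi$ turns the factor $(t/x)^{f(p)}$ in the weight of each frozen entry into $(xt)^{f(p)}$. The result is the weight of that entry in $F_{m+1}(xt;v,u)$.
\end{proof}

\section{Counting with the $\bbZ_2\times\bbZ_2$ colouring}
\label{sec:main}

Let $P$ be the product in Theorem~\ref{thm:main}. Both $Z$ and $P$ are power series in $q_0,q_a,q_b,q_c$ with nonnegative coefficients. We establish three properties which they share, and then show that these force $Z=P$.

\begin{definition}
The monomial $\mu=q_0^{n_0}q_a^{n_a}q_b^{n_b}q_c^{n_c}$ has \emph{degree} $n_0+n_a+n_b+n_c$ and \emph{charge}
\[
\chi(\mu)=n_0+n_c-n_a-n_b.
\]
\end{definition}

In the variables of Section~\ref{sec:staircase}, the charge is the exponent of $x$, and $x,t,u,v$ have degrees $1,2,0,0$. Let $\sigma$ be the involution $x\mapsto t^2/x$ which fixes $t,u,v$. Since $q_aq_b=t^2/x^2$, we have
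\begin{equation}
\label{eqn:sigma}
\sigma(\mu)=(q_aq_b)^{\chi(\mu)}\mu.
\end{equation}

\begin{lemma}
\label{lem:symmetry}
Both $Z$ and $P$ are invariant under $\sigma$.
\end{lemma}

\begin{proof}
As $S_{-1}=S_0$, the definition gives $F_{-1}(x;v,u)=F_0(t/x;u,v)$. Proposition~\ref{prop:recursion} with $m=-1$ gives $F_{-1}(x;v,u)=F_0(xt;u,v)$. Comparing these and replacing $x$ by $x/t$, we get $\sigma(Z)=Z$.

By (\ref{eqn:sigma}), $\sigma$ fixes $q$, $q_aq_c$ and $q_bq_c$, and makes the exchanges
\[
q_aq_b\leftrightarrow(q_aq_b)^{-1},\qquad q_a\leftrightarrow q_b^{-1},\qquad q_c\leftrightarrow q_aq_bq_c.
\]
It therefore permutes the factors of $P$.
\end{proof}

Write each $\Mt$ in $P$ as a product of two $M$'s. The factors whose first argument has positive charge make up
\[
P_+=\frac{M(q_a^{-1}q_b^{-1},q)}
{M(-q_a^{-1},q)\,M(-q_b^{-1},q)\,M(-q_c,q)\,M(-q_a^{-1}q_b^{-1}q_c^{-1},q)},
\]
a power series in $q_0,q_a,q_b,q_c$ with constant term $1$.

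\begin{lemma}
\label{lem:charge}
Neither $Z/P_+$ nor $P/P_+$ contains a monomial of positive charge.
\end{lemma}

\begin{proof}
For $P/P_+$ this follows from the choice of $P_+$, since $\chi(q)=0$. For $Z$, applying Proposition~\ref{prop:recursion} $m$ times gives
\[
Z=B_0B_1\cdots B_{m-1}\,G_m.
\]
Here $B_n=C_n(xt^n;u)$ and $G_n=F_n(xt^n;u,v)$ for even $n$, while for odd $n$ the roles of $u$ and $v$ are exchanged. All these factors have nonnegative coefficients, and each $B_n$ has constant term $1$. So $G_m$ is bounded coefficientwise by $Z$, and is itself a power series in $q_0,q_a,q_b,q_c$.

In the original variables we have, for $k\geq1$,
\begin{align*}
B_{2k-2}&=\frac{(1+q_a^{-1}q_b^{-1}q_c^{-1}q^k)^k\,(1+q_cq^{k-1})^{k-1}}{(1-q_a^{-1}q_b^{-1}q^{2k-1})^{2k-1}},\\
B_{2k-1}&=\frac{(1+q_a^{-1}q^k)^k\,(1+q_b^{-1}q^k)^k}{(1-q_a^{-1}q_b^{-1}q^{2k})^{2k}}.
\end{align*}
Hence $\prod_{n\geq0}B_n=P_+$. Every term of $B_n-1$ has degree at least $2n+1$, so $Z/P_+$ agrees with $G_m$ in degrees up to $2m$.

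No negative power of $t$ occurs in $F_m(x;u,v)$. So a monomial of charge $\chi$ in $G_m$ has the form $(xt^m)^\chi t^eu^\alpha v^\beta$ with $e\geq0$, and its degree is at least $(2m+1)\chi$. If $\chi>0$, this exceeds $2m$. Thus $Z/P_+$ has no monomial of positive charge in degrees up to $2m$, and $m$ is arbitrary.
\end{proof}

\begin{lemma}
\label{lem:uncoloured}
$Z$ and $P$ agree when $q_0=q_a=q_b=q_c=z$.
\end{lemma}

\begin{proof}
The product $P$ becomes
\[
\frac{M(1,z^4)^4\,\Mt(z^2,z^4)^3}{\Mt(-z,z^4)^3\,\Mt(-z^3,z^4)}
=\prod_{n\geq1}\frac1{(1-z^{4n})^{4n}}\prod_{k\geq1\text{ odd}}\frac{(1+z^k)^k}{(1-z^{2k})^{3k}}.
\]
Indeed, $1+z^{4n\pm1}$ occurs $3n+(n\pm1)$ times, and $(1-z^{4n+2})^{-1}$ occurs $3n+3(n+1)$ times. The factor indexed by $k$ equals $(1-z^k)^{-k}(1-z^{2k})^{-2k}$, so the whole product is the right side of (\ref{eqn:macmahon}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
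Suppose that $D=Z-P$ is nonzero. Let $\mu=q_0^{n_0}q_a^{n_a}q_b^{n_b}q_c^{n_c}$ be any monomial of least degree in $D$.

Since $P_+$ has constant term $1$, the monomial $\mu$ also occurs in $D/P_+$. So $\chi(\mu)\leq0$ by Lemma~\ref{lem:charge}. By Lemma~\ref{lem:symmetry}, $\sigma(\mu)$ occurs in $D$, and by (\ref{eqn:sigma}) its degree is $\deg\mu+2\chi(\mu)$. So $\chi(\mu)\geq0$. Thus every monomial of least degree in $D$ has charge $0$.

Permuting the coordinate axes shows that $Z$ is symmetric in $q_a,q_b,q_c$. So is $P$, and hence so is $D$. The previous paragraph therefore applies to each permutation of $\mu$, and gives
\[
n_0+n_c=n_a+n_b,\qquad n_0+n_b=n_a+n_c,\qquad n_0+n_a=n_b+n_c.
\]
It follows that $n_0=n_a=n_b=n_c$, so $\mu$ is a power of $q$. In particular $D$ has only one monomial of least degree, and $D$ remains nonzero when all four variables are set equal to $z$. This contradicts Lemma~\ref{lem:uncoloured}.
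\end{proof}

\section{Future work}

Our proof is elementary, but it is not a bijection of the kind Young asks about in~\cite[Section 8]{Young}. The recursion attaches the factors of $P_+$ to individual cells, whereas the remaining factors of $P$ are obtained by symmetry and specialization. A bijective proof would have to account for these as well.

It is also natural to remove a 2D Young diagram other than a staircase, which is the case of the one-leg vertex left open in~\cite{Lin}. Lemma~\ref{lem:column} still applies there. However, the cancellation (\ref{eqn:cancel}) requires all diagonals of one parity to be summed at once, and for a general shape this both adds and removes cells.

\end{document}
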